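\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Even factors in edge-chromatic critical graphs\\
of maximum degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every edge-chromatic critical graph of maximum degree at
least four has an even factor, that is, a spanning subgraph whose degrees
are all positive and even. The factor can be chosen to contain any given
edge. This proves a conjecture of Bej and Steffen for every maximum degree
other than three, where their conjecture coincides with Vizing's
$2$-factor conjecture. No bound on the number of vertices of degree two is
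required. The proof uses Lov\'asz's parity factor theorem and simultaneous
Kempe changes on the two sides of an edge cut.
\end{abstract}

\section{Introduction}

The graphs that we color are finite and have no loops or parallel edges.
A \emph{$k$-edge-coloring} of a graph $G$ gives each edge a color from
$\{1,\ldots,k\}$ so that the edges at each vertex have different colors.
The least $k$ for which one exists is the chromatic index $\chi'(G)$, and
Vizing~\cite{Vizing1964} proved that it equals $\Delta(G)$ or
$\Delta(G)+1$. The graph $G$ is \emph{$k$-critical} if $\Delta(G)=k$,
$\chi'(G)=k+1$, and every proper subgraph of $G$ has a $k$-edge-coloring.
Vizing~\cite{Vizing1965} conjectured that every $k$-critical graph has a
$2$-factor. Gr\"unewald and Steffen~\cite{GrunewaldSteffen2004} verified
this for overfull graphs, and Chen and Shan~\cite{ChenShan2017} verified it
when $k\ge |V(G)|/2$.

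An \emph{even factor} of $G$ is a spanning subgraph in which every vertex
has positive even degree. Every $2$-factor is an even factor, and Bej and
Steffen proposed the corresponding weakening of Vizing's conjecture.

\begin{conjecture}[Bej and Steffen~\cite{BejSteffen2017}]
\label{conj:even}
Every $k$-critical graph has an even factor.
\end{conjecture}

The $2$-critical graphs are the odd cycles, so the case $k=2$ is trivial.
Fleischner~\cite{Fleischner1992} proved that every bridgeless graph of
minimum degree at least three has an even factor. Critical graphs are
bridgeless, so the difficulty in Conjecture~\ref{conj:even} comes from the
vertices of degree two. Steffen and Wolf~\cite{SteffenWolf2022} proved the
conjecture for $k$-critical graphs with at most $2k-6$ such vertices. Their
approach is to take a minimal obstruction to an even factor and to study
the edge cuts that it determines.

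For every $k\ge4$, we remove the restriction on the number of vertices of
degree two. We can also prescribe one edge of the factor.

\begin{theorem}\label{thm:main}
Let $k\ge4$, and let $G$ be a $k$-critical graph. Then every edge of $G$
belongs to an even factor of $G$.
\end{theorem}

We do not decide the case $k=3$. In that case every even factor is a
$2$-factor, so Conjecture~\ref{conj:even} is Vizing's conjecture itself.

Like Steffen and Wolf, we begin with a minimal obstruction. It yields an
edge cut in which all but at most two edges lead to vertices of degree two.
This cut may be arbitrarily large. We color its two sides separately,
choose four colors, and split them into two pairs in different ways on the
two sides. Each vertex of degree two in the cut then excludes at most one
of the four ways of switching two Kempe chains. This makes it possible to
repair all conflicts in these colors at once.

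Section~2 contains the factor theorem and two elementary lemmas.
Theorem~\ref{thm:main} is proved in Section~3, and Section~4 discusses the
remaining case.

\section{Preliminary results}

We write $d_G(v)$ for the degree of $v$ in $G$, and $E_G(S,T)$ for the set
of edges between disjoint vertex sets $S$ and $T$. For $A\subseteq V(G)$,
put $\partial_G(A)=E_G(A,V(G)\setminus A)$. The \emph{outer end} of an edge
of $\partial_G(A)$ is its end outside $A$.

Given an edge-coloring and two distinct colors $i,j$, an
\emph{$\{i,j\}$-chain} is a component of the subgraph formed by the edges
of colors $i$ and $j$. Every chain is a path or an even cycle. To
\emph{switch} a chain is to interchange its two colors on its edges. The
result is again an edge-coloring.

The first lemma is well known.

\begin{lemma}\label{lem:bridgeless}
A $k$-critical graph has no bridge and has minimum degree at least two.
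\end{lemma}

\begin{proof}
Let $G$ be $k$-critical, and suppose that $ab$ is a bridge. In a
$k$-edge-coloring of $G-ab$, each of $a$ and $b$ misses a color. After
permuting the colors on the component containing $a$, they miss a common
color, which can be given to $ab$. This contradicts $\chi'(G)=k+1$. In
particular, no vertex has degree one. There is no isolated vertex, since
deleting one does not change the chromatic index.
\end{proof}

The next result is due to Lov\'asz~\cite{Lovasz1972}; a proof can also be
found in~\cite{AkiyamaKano2011}.

\begin{lemma}[Lov\'asz's parity factor theorem]\label{lem:parity}
Let $H$ be a graph, and let $a,b\colon V(H)\to\mathbb Z_{\ge0}$ satisfy
$a(v)\le b(v)$ and $a(v)\equiv b(v)\pmod2$ for all $v$. Then $H$ has a
spanning subgraph $J$ with
\[
 a(v)\le d_J(v)\le b(v),\qquad d_J(v)\equiv b(v)\pmod 2
 \qquad(v\in V(H))
\]
if and only if all disjoint sets $S,T\subseteq V(H)$ satisfy
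\[
 \sum_{v\in S}b(v)+\sum_{v\in T}\bigl(d_H(v)-a(v)\bigr)-|E_H(S,T)|
 \ge q(S,T).
\]
Here $q(S,T)$ counts the components $C$ of $H-(S\cup T)$ for which
$\sum_{v\in V(C)}b(v)+|E_H(V(C),T)|$ is odd.
\end{lemma}

For $X\subseteq V(H)$, call a component of $H-X$ \emph{odd} if it is joined
to $X$ by an odd number of edges, and let $q(X)$ be the number of odd
components. Obstructions of the following kind were used
in~\cite{SteffenWolf2022}. We give a proof of the version that we need.

\begin{corollary}\label{cor:barrier}
If $H$ has no even factor, then there is a set $X\subseteq V(H)$ such that
\begin{equation}\label{eq:barrier}
 q(X)\ge\sum_{v\in X}\bigl(d_H(v)-2\bigr)+2
\end{equation}
and the edges at each $v\in X$ lead to $d_H(v)$ different odd components
of $H-X$.
\end{corollary}

\begin{proof}
Put $\sigma(X)=q(X)-\sum_{v\in X}(d_H(v)-2)$. Apply Lemma~\ref{lem:parity}
with $a=2$ and with $b$ an even constant so large that its inequality holds
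whenever $S\ne\emptyset$. We obtain a set $X$ with $\sigma(X)>0$. Choose
such a set minimal under inclusion. Since
\[
 q(X)\equiv|\partial_H(X)|\equiv\sum_{v\in X}d_H(v)\pmod2,
\]
we have $\sigma(X)\ge2$, which is \eqref{eq:barrier}.

Suppose that $v\in X$ has neighbors in exactly $j$ odd components. The
other odd components are also odd components of $H-(X\setminus\{v\})$.
By minimality,
\[
 0\ge\sigma(X\setminus\{v\})\ge\sigma(X)-j+d_H(v)-2\ge d_H(v)-j.
\]
Hence $j=d_H(v)$.
\end{proof}

Our auxiliary multigraphs may have loops, and a loop contributes two to the
degree. We use the following lemma to give each constraint a variable of
its own, a standard device in the study of satisfiability; see
Tovey~\cite{Tovey1984}.

\begin{lemma}\label{lem:assign}
Suppose that no component of a multigraph has more edges than vertices.
Then each edge can be assigned to one of its ends so that every vertex
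receives at most one edge.
\end{lemma}

\begin{proof}
Each component is a tree or has exactly one cycle, possibly a loop or a
pair of parallel edges. Orient a tree away from any root. In the other
case, orient the cycle cyclically and the remaining edges away from it.
Assign every edge to its head.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an edge $e_0$ of $G$ belongs to no even factor. We first find
the edge cut on which the rest of the proof takes place.

\begin{claim}\label{clm:cut}
There are a set $A\subseteq V(G)$ and distinct edges
$e,f\in\partial_G(A)$ such that
\begin{enumerate}
\item[(i)] $|\partial_G(A)|\ge3$, and the edges of $\partial_G(A)$ have
pairwise distinct outer ends;
\item[(ii)] the outer end of $e$ has degree two or three;
\item[(iii)] the outer end of every edge of
$\partial_G(A)\setminus\{e,f\}$ has degree two.
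\end{enumerate}
\end{claim}

\begin{proof}
Obtain $H$ from $G$ by subdividing $e_0$ with a new vertex $u$. An even
factor of $H$ contains both edges at $u$, and so gives an even factor of
$G$ containing $e_0$. Thus $H$ has no even factor. Let $X$ be given by
Corollary~\ref{cor:barrier}, and note that $X$ is independent.

For $t\in X\setminus\{u\}$, give each edge at $t$ the weight $1-2/d_H(t)$.
If $u\in X$, give both edges at $u$ the weight $1/2$. By
Lemma~\ref{lem:bridgeless}, every weight is $0$, $1/3$, or at least $1/2$.
By \eqref{eq:barrier}, the total weight is at most
\[
 \sum_{t\in X}\bigl(d_H(t)-2\bigr)+1<q(X).
\]
Therefore some odd component, with vertex set $A^*$, is joined to $X$ by
edges of total weight less than one. These edges have distinct ends in $X$.

Put $A=A^*\setminus\{u\}$. The two edges at $u$ do not both belong to
$\partial_H(A^*)$. Indeed, otherwise either $A^*=\{u\}$, which is not odd,
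or $u\in X$ has two neighbors in $A^*$. Suppressing $u$ therefore
identifies $\partial_H(A^*)$ with $\partial_G(A)$. Every edge keeps its
outer end, except that an outer end $u\in X$ is replaced by a neighbor of
$u$, which is not in $X$. Hence the outer ends remain distinct. Moreover,
$|\partial_G(A)|$ is odd, so it is at least three by
Lemma~\ref{lem:bridgeless}. This proves (i).

List the edges of the cut in non-increasing order of weight. Let $f$ be the
first and $e$ the second. The weight of $e$ is less than $1/2$, and all
later weights are less than $1/3$. This gives (ii) and (iii).
\end{proof}

Let $v$ be the outer end of $e$, and let $W\ne\emptyset$ be the set of
outer ends of the edges in $\partial_G(A)\setminus\{e,f\}$. If $d_G(v)=2$,
attach a new pendant edge at $v$, and continue to call the graph $G$. The
new edge can always be colored last. Thus we now have $d_G(v)=3$ and
$\Delta(G)=k$, and
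\begin{equation}\label{eq:critical}
 \chi'(G)>k,\qquad \chi'(G-g)\le k\quad\text{for every }g\in\partial_G(A).
\end{equation}
We shall use no other consequence of criticality. From now on, a
\emph{coloring} is a $k$-edge-coloring.

Let $G_1$ be formed by the edges with at least one end in $A$, and let
$G_2$ be formed by $f$ and the edges with no end in $A$. These two graphs
cover $E(G)$, and $f$ is their only common edge. A \emph{state} is a pair
$(\alpha,\beta)$, where $\alpha$ is a coloring of $G_1$, $\beta$ is a
coloring of $G_2$, and $\alpha(f)=\beta(f)$. Each $w\in W$ has one edge in
$G_1$ and one in $G_2$; we denote their colors by $\alpha(w)$ and
$\beta(w)$. Let $P(\beta)$ be the set of colors on the two edges of $G_2$
at $v$.

A state has a \emph{conflict of color $c$} at $w\in W$ if
$\alpha(w)=\beta(w)=c$, and at $v$ if $\alpha(e)=c\in P(\beta)$. Every
vertex outside $W\cup\{v\}$ has all its edges in $G_1$ or all its edges in
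$G_2$. Since $\chi'(G)>k$, every state has a conflict. On the other hand,
for $g\in\partial_G(A)\setminus\{f\}$ we may color $G-g$ and then give $g$
a color missing at its end in $A$. Consequently,
\begin{equation}\label{eq:single}
 \text{for each $t\in W\cup\{v\}$, some state has its only conflict at $t$.}
\end{equation}

We next describe the recolorings that we use. Let $Q$ be a set of four
colors. A \emph{pairing} of $Q$ is a partition of $Q$ into two pairs. There
are three pairings, and each two-element subset of $Q$ belongs to exactly
one of them. Two pairs from different pairings have exactly one color in
common. For a pairing $x$, an \emph{$x$-chain} is a chain whose two colors
form a pair of $x$.

Fix a state $(\alpha,\beta)$ and distinct pairings $x,y$ of $Q$. We define
a multigraph $\Gamma(x,y)$, whose vertices and edges we call \emph{nodes}
and \emph{links}. The nodes are the $x$-chains of $\alpha$ in $G_1$ and the
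$y$-chains of $\beta$ in $G_2$. Any set of nodes can be switched
simultaneously, and this does not change the nodes as subgraphs. Each link
carries a requirement on the outcome, as follows.
\begin{enumerate}
\item[(L1)] For each $w\in W$ with $\alpha(w),\beta(w)\in Q$, a link joins
the two nodes containing $w$. It requires that there be no conflict at $w$.
\item[(L2)] Suppose that $\alpha(e)\in Q$. If $P(\beta)\notin y$, then for
each edge $e'$ of $G_2$ at $v$ with $\beta(e')\in Q$, a link joins the
nodes containing $e$ and $e'$. It requires that $e$ and $e'$ receive
different colors. If $P(\beta)\in y$, then switching nodes does not change
$P(\beta)$, and we put a single loop at the node containing $e$. It
requires that $e$ receive a color outside $P(\beta)$.
\item[(L3)] If $\alpha(f)\in Q$, let $C_x$ be the $x$-chain of $\alpha$
containing $f$, and let $D_y$ be the $y$-chain of $\beta$ containing $f$.
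Each of these two nodes has a loop requiring that it not be switched.
\end{enumerate}
Call $\Gamma(x,y)$ \emph{solvable} if switching some set of nodes meets all
the requirements. The outcome is then a state in which $f$ keeps its color,
no conflict has a color in $Q$, and the conflicts of all other colors are
unchanged.

Two properties of $\Gamma(x,y)$ will be used throughout. The first is that
\begin{equation}\label{eq:choice}
\begin{gathered}
 \text{at each end of a link, one of the two choices (to switch or not)}\\
 \text{meets its requirement regardless of the choices at the other nodes.}
\end{gathered}
\end{equation}
This is clear for (L3). For (L1) and (L2), it holds because a pair of $x$
and a pair of $y$ each contain a color that the other does not.

The second is a bound on the degrees. The vertices of $W$ have degree one
in both $G_1$ and $G_2$, the vertex $v$ has degree one in $G_1$, and $f$ is
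a pendant edge of both graphs. Also, if $P(\beta)\notin y$, then a
$y$-chain containing $v$ ends at $v$. Hence all links at a node arise at
the two ends of a path. An end in $W$ contributes at most one to the degree
of the node, and so does the end $v$ in $G_2$. The end $v$ in $G_1$
contributes at most two, and the loop for $f$ contributes two at the
pendant end of $f$. Thus every node $C$ satisfies
\begin{equation}\label{eq:degree}
 d_{\Gamma(x,y)}(C)\le2+|E(C)\cap\{e,f\}|.
\end{equation}

A node is \emph{safe} in $\Gamma(x,y)$ if leaving it unswitched meets the
requirements of all its links, regardless of the choices at the other
nodes.

\begin{claim}\label{clm:solve}
Let $\Gamma'$ be obtained from $\Gamma(x,y)$ by deleting a possibly empty
set of safe nodes, together with their links. If $\Gamma(x,y)$ is not
solvable, then some component $K$ of $\Gamma'$ satisfies
\[
 \sum_{C\in V(K)}\bigl(d_{\Gamma'}(C)-2\bigr)\ge2.
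\]
In particular, $\Gamma(x,y)$ is solvable if $\Gamma'$ has maximum degree at
most three and has at most one node of degree three.
\end{claim}

\begin{proof}
The displayed sum equals $2(|E(K)|-|V(K)|)$. If it is less than two for
every $K$, then Lemma~\ref{lem:assign} assigns the links of $\Gamma'$ to
distinct ends. At a node that receives a link, make the choice given by
\eqref{eq:choice}. Leave all other nodes, including the deleted ones,
unswitched. Every requirement is then met.
\end{proof}

The next claim shows that it is enough to repair the conflicts in one set
of four colors.

\begin{claim}\label{clm:unsolvable}
For every state $(\alpha,\beta)$, every set $Q$ of four colors containing
$\alpha(f)$, and all distinct pairings $x,y$ of $Q$, the following hold.
\begin{enumerate}
\item[(i)] $\Gamma(x,y)$ is not solvable.
\item[(ii)] At least one of $C_x$ and $D_y$ is not safe.
\item[(iii)] If $C_x$ contains $e$, then $C_x$ is not safe.
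\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $\Gamma(x,y)$ is solvable. We obtain a state with no conflict
of a color in $Q$. If it has a conflict of some color $c\notin Q$, then
$k\ge5$, and we can choose a set $Q'$ of four colors that contains $c$ but
not the color of $f$. Form the auxiliary multigraph for any two distinct
pairings of $Q'$. No node contains $f$, so this multigraph is solvable by
\eqref{eq:degree} and Claim~\ref{clm:solve}. Solving it removes all
conflicts of color $c$ and creates no conflict. By repeating this step, we
reach a state without conflicts, which is impossible. This proves (i).

If $C_x$ and $D_y$ are both safe, delete both. By \eqref{eq:degree}, only a
node containing $e$ can then have degree greater than two, and its degree
is at most three. If $C_x$ is safe and contains $e$, delete it. Then only
$D_y$ can have degree greater than two, and its degree is at most three.
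In either case Claim~\ref{clm:solve} contradicts (i).
\end{proof}

In the next three claims we rule out chains that run from $f$ to $v$. Note
that the colors of $G_1$ and $G_2$ may be permuted independently before
the two colorings are combined into a state.

\begin{claim}\label{clm:different}
Some coloring $\alpha$ of $G_1$ has $\alpha(e)\ne\alpha(f)$.
\end{claim}

\begin{proof}
Suppose not. Since $W\ne\emptyset$, \eqref{eq:single} gives a state
$(\alpha,\beta)$ with $\alpha(e)\notin P(\beta)$. Choose a set $Q$ of four
colors containing $P(\beta)\cup\{\alpha(f)\}$. Let $y$ be the pairing with
$P(\beta)\in y$, and let $x$ be another pairing. The chain $C_x$ contains
$e$, since otherwise switching it would give $e$ and $f$ different colors.
Thus $C_x$ is a path between the outer ends of $e$ and $f$, and its only
links are the loops from (L2) and (L3). As $\alpha(e)\notin P(\beta)$, it
is safe. This contradicts Claim~\ref{clm:unsolvable}(iii).
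\end{proof}

\begin{claim}\label{clm:outside}
In no coloring of $G_2$ does a chain contain $f$ and end at $v$.
\end{claim}

\begin{proof}
Suppose that $\beta$ has such a chain. Exactly one of its two colors lies
in $P(\beta)$, so we may assume that it is a $\{1,3\}$-chain and that
$P(\beta)=\{1,2\}$. By Claim~\ref{clm:different} and a permutation of the
colors, $G_1$ has a coloring $\alpha$ with $\alpha(f)=\beta(f)\in\{1,3\}$
and $\alpha(e)=4$. Take
\begin{equation}\label{eq:pairings}
 Q=\{1,2,3,4\},\qquad x=\bigl\{\{1,2\},\{3,4\}\bigr\},\qquad
 y=\bigl\{\{1,3\},\{2,4\}\bigr\}.
\end{equation}
The given chain is $D_y$. Apart from its loop, its only link is the one
that compares $e$ with the edge of color $1$ at $v$. Since the color of $e$
stays in $\{3,4\}$, the node $D_y$ is safe.

After $D_y$ is deleted, the end $v$ contributes only one to the degree of
the node containing $e$. Hence $C_x$ has degree at most three, and every
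other node has degree at most two. By Claim~\ref{clm:solve},
$\Gamma(x,y)$ is solvable, contrary to Claim~\ref{clm:unsolvable}(i).
\end{proof}

\begin{claim}\label{clm:inside}
In no coloring of $G_1$ does a chain contain both $e$ and $f$.
\end{claim}

\begin{proof}
Take any coloring $\beta$ of $G_2$, and choose a color $c$ such that
exactly one of $c$ and $\beta(f)$ lies in $P(\beta)$. If the
$\{c,\beta(f)\}$-chain containing $f$ reached $v$, it would end there,
contrary to Claim~\ref{clm:outside}. Switching this chain therefore gives
$f$ the color $c$ and leaves $P(\beta)$ unchanged. It follows that $G_2$
has colorings with $\beta(f)\in P(\beta)$ and colorings with
$\beta(f)\notin P(\beta)$.

Now suppose that a chain of a coloring $\alpha$ of $G_1$ contains $e$ and
$f$. We may assume that it is a $\{1,2\}$-chain and that $\alpha(e)=2$.
Whether $\alpha(f)$ is $1$ or $2$, the preceding paragraph and a
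permutation of the colors give a coloring $\beta$ of $G_2$ with
$P(\beta)=\{1,3\}$ and $\beta(f)=\alpha(f)$. For the pairings in
\eqref{eq:pairings}, the given chain is $C_x$, and its only links are the
loops from (L2) and (L3). Since $\alpha(e)\notin P(\beta)$, it is safe,
contrary to Claim~\ref{clm:unsolvable}(iii).
\end{proof}

Call a state \emph{clean} if it has no conflict at a vertex of $W$. For a
clean state, we compare all six choices of $(x,y)$.

\begin{claim}\label{clm:count}
Let $(\alpha,\beta)$ be clean, let $Q$ be a set of four colors containing
$\alpha(f)$, and let $x$ be a pairing of $Q$. Then $C_x$ ends at a vertex
$w\in W$ such that $\{\alpha(w),\beta(w)\}$ belongs to a pairing of $Q$
different from $x$.
\end{claim}

\begin{proof}
Consider any distinct pairings $x,y$ of $Q$. By Claims~\ref{clm:outside}
and~\ref{clm:inside}, neither $C_x$ nor $D_y$ has a link of type (L2).
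Apart from its loop, each of them has at most one link, which is of type
(L1). Thus, if $C_x$ is not safe in $\Gamma(x,y)$, then it ends at some
$w\in W$ for which $\alpha(w)$ and $\beta(w)$ lie in the same pair of $y$.
These colors are different because the state is clean, so
\[
 \{\alpha(w),\beta(w)\}\in y.
\]
The chain $C_x$ does not depend on $y$, and it has at most one end in $W$.
Hence, for each $x$, there is at most one $y\ne x$ for which $C_x$ is not
safe. In the same way, for each $y$, there is at most one $x\ne y$ for
which $D_y$ is not safe.

By Claim~\ref{clm:unsolvable}(ii), one of these two failures occurs for
each of the six ordered pairs $(x,y)$. The chains $D_y$ account for at most
three of the pairs. Therefore each of the three chains $C_x$ accounts for
one, which proves the claim.
\end{proof}

We finish by constructing a clean state that violates
Claim~\ref{clm:count}. By \eqref{eq:single} with $t=v$, there is a clean
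state $(\alpha,\beta)$. Fix a set $Q$ of four colors containing $\alpha(f)$
and a pairing $x$ of $Q$. Let $w$ be the end of $C_x$ given by
Claim~\ref{clm:count}. Let $z\ne x$ be the pairing containing
$\{\alpha(w),\beta(w)\}$, and let $y$ be the third pairing. Then
$\alpha(w)$ and $\beta(w)$ lie in different pairs of $y$, so $C_x$ is safe
in $\Gamma(x,y)$. Put $\Gamma'=\Gamma(x,y)-C_x$.

By Claims~\ref{clm:solve} and~\ref{clm:unsolvable}(i), some component $K$
of $\Gamma'$ satisfies $\sum_{C\in V(K)}(d_{\Gamma'}(C)-2)\ge2$. By
\eqref{eq:degree}, a positive term can come only from $D_y$ or from a node
containing $e$, and each such term is at most one. Therefore both of these
nodes lie in $K$ and have degree three in $\Gamma'$, and all other nodes of
$K$ have degree two.

Let $D$ be the $y$-chain of $\beta$ containing $w$. It lost a link when
$C_x$ was deleted, whereas $D_y$ still attains the bound
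\eqref{eq:degree}. Hence $D\ne D_y$ and $d_{\Gamma'}(D)\le1$. So $D$ lies
in a component $K'\ne K$ of $\Gamma'$. All degrees in $K'$ are at most two,
and thus $K'$ is a path, possibly with a single node, having $D$ as an end.

Switch $D$, and proceed along this path. At each later node, use
\eqref{eq:choice} to meet the requirement of the link to the preceding
node. Leave all nodes outside $K'$ unswitched. Neither $C_x$ nor $D_y$ is
switched, so we obtain a state $(\alpha',\beta')$ in which $f$ has the same
color as before.

This state is clean. There is no conflict at $w$, because $C_x$ is safe.
Consider another vertex of $W$. If its link lies in $K'$, then its
requirement has been met. If its link lies in another component of
$\Gamma'$, then both its colors are unchanged. If it has no link, then one
of its colors is outside $Q$, and switching cannot create a conflict there.

The $x$-chain of $\alpha'$ containing $f$ is still $C_x$, and
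$\alpha'(w)=\alpha(w)$. Since $D$ was switched, we have
\[
 \{\alpha(w),\beta(w)\}\in z
 \qquad\text{and}\qquad
 \{\beta(w),\beta'(w)\}\in y.
\]
Thus $\alpha(w)$, $\beta(w)$ and $\beta'(w)$ are three different colors of
$Q$. Their three two-element subsets belong to three different pairings, so
$\{\alpha'(w),\beta'(w)\}\in x$. This contradicts Claim~\ref{clm:count} for
the clean state $(\alpha',\beta')$, and Theorem~\ref{thm:main} follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} establishes Conjecture~\ref{conj:even} for all
$k\ge4$. After Claim~\ref{clm:cut}, the proof uses criticality only through
\eqref{eq:critical}. It therefore also shows that, for $k\ge4$, no
$k$-critical graph has an edge cut with the three properties in that claim,
however many edges the cut contains.

This statement about cuts is false for $k=3$. The graph obtained from $K_4$
by subdividing one edge is $3$-critical, and the three edges at a neighbor
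of the new vertex form such a cut. The remaining case of
Conjecture~\ref{conj:even}, that every $3$-critical graph has a $2$-factor,
thus needs more information about the obstruction than
Claim~\ref{clm:cut} provides.

\begin{thebibliography}{99}

\bibitem{AkiyamaKano2011}
J.~Akiyama and M.~Kano, \emph{Factors and Factorizations of Graphs: Proof
Techniques in Factor Theory}, Lecture Notes in Mathematics 2031, Springer,
2011.

\bibitem{BejSteffen2017}
S.~Bej and E.~Steffen, Factors of edge-chromatic critical graphs: a brief
survey and some equivalences, \emph{Lecture Notes of Seminario
Interdisciplinare di Matematica} 14 (2017), 37--48.

\bibitem{ChenShan2017}
G.~Chen and S.~Shan, Vizing's 2-factor conjecture involving large maximum
degree, \emph{J. Graph Theory} 86 (2017), 422--438.

\bibitem{Fleischner1992}
H.~Fleischner, Spanning eulerian subgraphs, the splitting lemma, and
Petersen's theorem, \emph{Discrete Math.} 101 (1992), 33--37.

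\bibitem{GrunewaldSteffen2004}
S.~Gr\"unewald and E.~Steffen, Independent sets and 2-factors in
edge-chromatic-critical graphs, \emph{J. Graph Theory} 45 (2004), 113--118.

\bibitem{Lovasz1972}
L.~Lov\'asz, The factorization of graphs.~II, \emph{Acta Math. Acad. Sci.
Hungar.} 23 (1972), 223--246.

\bibitem{SteffenWolf2022}
E.~Steffen and I.~H. Wolf, Even factors in edge-chromatic-critical graphs
with a small number of divalent vertices, \emph{Graphs Combin.} 38 (2022).

\bibitem{Tovey1984}
C.~A. Tovey, A simplified NP-complete satisfiability problem,
\emph{Discrete Appl. Math.} 8 (1984), 85--89.

\bibitem{Vizing1964}
V.~G. Vizing, On an estimate of the chromatic class of a $p$-graph,
\emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{Vizing1965}
V.~G. Vizing, The chromatic class of a multigraph, \emph{Kibernetika}
(1965), no.~3, 29--39.

\end{thebibliography}

\end{document}
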